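\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ub}{\underline{b}}
\newcommand{\vone}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A short proof of the Gaussian approximation\\
for high-dimensional U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of Chen's Gaussian approximation
theorem for non-degenerate U-statistics over hyperrectangles, with the original
rates under both the sub-exponential and the polynomial moment condition. No
central limit theorem, maximal inequality or anti-concentration inequality is
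quoted. The main observation is that, for a logistic test function, the error of
one Lindeberg replacement is cancelled pointwise by a small deterministic shift.
Nothing therefore has to be known about the intermediate sums. The degenerate
remainder is bounded by using one martingale inequality twice.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be iid observations in $\R^p$, and let
$h:\R^p\times\R^p\to\R^d$ be a symmetric measurable kernel with finite mean
$\theta=\E h(X_1,X_2)$. Put
\[
U_n=\frac1{n(n-1)}\sum_{1\le i\ne k\le n}h(X_i,X_k),
\qquad T_n=\frac{\sqrt n}{2}(U_n-\theta).
\]
We compare $T_n$ with a Gaussian vector $Y$ in the distance
\[
\rho^{re}(T_n,Y)=\sup_{A\in\mathcal A^{re}}|\Prob(T_n\in A)-\Prob(Y\in A)|,
\]
where $\mathcal A^{re}$ consists of all products of $d$ closed, possibly
unbounded, intervals. Chen \cite[Theorem 2.1]{chen} showed that this distance is
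at most of order $(n^{-1}\log^7(nd))^{1/6}$ for non-degenerate sub-exponential
kernels, with one further term for kernels with polynomial moments. The
covariance matrix of $Y$ may be singular. The theorem covers the sample
covariance matrix and Kendall's tau matrix, and it underlies the bootstrap
results of \cite{chen}. This paper gives a short proof of it. The bootstrap
results are not revisited.

As in \cite{chen}, we split $T_n$ into a linear term and a canonical remainder.
Our main contribution concerns the linear term. Lindeberg's method
\cite{lindeberg} replaces the summands by Gaussian vectors one at a time. Adding
up uniform bounds on the errors gives only the rate $n^{-1/8}$. We use the test
function
\[
\lambda(x)=\frac{1}{1+e^{x_1}+\dots+e^{x_d}}.
\]
The error of a replacement made at the point $x$ is at most a small multiple of
$\lambda(x)(1-\lambda(x))$, apart from a tail term. But
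$\lambda(x)(1-\lambda(x))$ is also the derivative of $\lambda$ at $x$ in the
direction $-(1,\dots,1)$. A small drift in this direction, added to the new
summand, thus cancels the error at every $x$ at once. After $n$ replacements the
only effect is that the faces of the hyperrectangle have moved slightly. We pay
for this once, under the Gaussian law, and obtain the rate $n^{-1/6}$.

The second simplification is that the remainder needs only a crude second moment
bound, which follows from its martingale structure in each of the two indices.
Altogether the proof uses Taylor expansion, Gaussian integration by parts, and
the inequalities of H\"older, Jensen and Markov.

\medskip
\noindent\textit{Relation to the existing literature.}
For the linear term, \cite{chen} relies on the proofs in Chernozhukov,
Chetverikov and Kato \cite{cck17}. These combine Slepian--Stein interpolation,
the smooth maximum estimates of \cite{cck13}, and a recursive bound on the
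probability that a non-Gaussian sum lies near the boundary of a hyperrectangle.
The Lindeberg proof of Kuchibhotla, Mukherjee and Banerjee \cite{kmb} also needs
such a recursion. For the remainder, \cite{chen} uses randomization, decoupling,
the Hanson--Wright inequality and a Hoeffding decomposition of the squared
kernel. Song, Chen and Kato \cite{sck} quote the theorem of \cite{cck17} and
bound the remainder by symmetrization and Bonami's inequality; see also
\cite{ck20}. Imai and Koike \cite{ik} treat more general U-statistics by
exchangeable pairs and refined maximal inequalities. Their work, and
\cite{cckk22,cckk26,hc} for independent sums, obtain faster rates by longer
arguments. We do not aim at those rates.

Several of our ingredients are known. The function $\lambda$ is the logistic
smoothing of \cite{cckk26,hc}. The closest idea we know to the drift is that of
He and Cheng \cite{hc}, who absorb part of a Taylor error by an implicit,
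position-dependent correction of the test function. Their proof also uses
Gaussian convolution, a calibrated interpolation and boundary estimates for
non-Gaussian sums. We have not seen the constant drift of Lemma \ref{lem:swap}
elsewhere. Lemma \ref{lem:naz} is Nazarov's inequality \cite{nazarov,cck17} in
terms of the expected maximum. Chernozhukov and Koike \cite{ck26} prove it by
Gaussian integration by parts, and our proof is a variant of that argument using
$\lambda$. Inequality \eqref{eq:mart} is the martingale form of Nemirovski's
inequality \cite{dgvw,pinelis}, and iterating martingale inequalities for
canonical U-statistics is a known device; see \cite{giraudo}. Standardizing the
coordinates appears in \cite{sck}, and the passage from polynomial to
exponential moments through a logarithmic moment order is noted in \cite{ik}.

\medskip
\noindent\textit{Notations and definitions.}
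We write $|x|_r$ for the $\ell^r$ norm of a vector. Inequalities between vectors
are coordinatewise, and a scalar added to a vector is added to every coordinate.
For a real random variable $Z$, let $\|Z\|_q=(\E|Z|^q)^{1/q}$ and
$\|Z\|_{\psi_1}=\inf\{t>0:\E e^{|Z|/t}\le2\}$. The letter $K$ denotes absolute
constants that may vary between occurrences, and $X,X'$ are independent copies of
$X_1$. As in \cite{chen}, $n\ge4$ and $d\ge3$.

\section{Gaussian approximation}\label{sec:ga}

Let $g(x)=\E h(x,X')-\theta$ and $f(x,x')=h(x,x')-\theta-g(x)-g(x')$. The kernel
$f$ is symmetric and \emph{canonical}, meaning that $\E[f(X,X')\mid X]=0$.
Hoeffding's decomposition reads $T_n=L_n+R_n$, where
\[
L_n=\frac1{\sqrt n}\sum_{i=1}^n g(X_i),\qquad
R_n=\frac1{\sqrt n\,(n-1)}\sum_{1\le i<k\le n}f(X_i,X_k).
\]
Let $\Gamma=\Cov(g(X))$ and $Y\sim N(0,\Gamma)$. The conditions of \cite{chen}
are as follows, with $\ub>0$ and $B_n\ge1$.
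\begin{enumerate}
\item[(M.1)] $\E g_j^2(X)\ge\ub$ for every $j\le d$.
\item[(M.2)] $\E|h_j(X,X')|^3\le B_n$ and $\E|h_j(X,X')|^4\le B_n^2$ for every
$j\le d$.
\item[(E.1)] $\|h_j(X,X')\|_{\psi_1}\le B_n$ for every $j\le d$.
\item[(E.2)] $\E|h(X,X')|_\infty^q\le B_n^q$.
\end{enumerate}
They may be imposed on $h$ or on $h-\theta$, since both kernels give the same
$T_n$ and $\Gamma$. The rates are
\[
\varpi_{1,n}=\Big(\frac{B_n^2\log^7(nd)}{n}\Big)^{1/6},\qquad
\varpi_{2,n}=\Big(\frac{B_n^2\log^3(nd)}{n^{1-2/q}}\Big)^{1/3}.
\]

\begin{thm}[\textbf{Main result}: Gaussian approximation over hyperrectangles]
\label{thm:main}
Under (M.1) and (M.2), the following hold with a constant $C$ that depends only
on $\ub$.

(i) Under (E.1), $\rho^{re}(T_n,Y)\le C\varpi_{1,n}$.

(ii) Under (E.2) with $q\ge2$,
$\rho^{re}(T_n,Y)\le C(\varpi_{1,n}+\varpi_{2,n})$.
\end{thm}

\begin{rmk}[Comparison with the original statement]
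Theorem \ref{thm:main} contains \cite[Theorem 2.1]{chen}. That theorem also
assumes $\log d\le\bar bn$ and $q\ge4$, and its constants may depend on $\bar b$
and $q$. Our proof does not use the fourth moment bound in (M.2).
\end{rmk}

\section{Proof of the main result}

Section \ref{sec:max} bounds $R_n$. Section \ref{sec:logistic} proves the two
lemmas needed for $L_n$, and Section \ref{sec:proof} combines the three lemmas.

\subsection{A maximal inequality for canonical U-statistics}\label{sec:max}

\begin{lem}[Second moment of the remainder]\label{lem:rem}
$\E|R_n|_\infty^2\le 8n^{-1}(\log d)^2\,\E|f(X,X')|_\infty^2$.
\end{lem}

\begin{proof}
Assume that the right side is finite. Let $r=2\log d>2$ and $H(x)=|x|_r^2$, so
that $|x|_\infty^2\le H(x)\le e|x|_\infty^2$. The function $H$ is $C^1$ on
$\R^d$ and $C^2$ away from $0$. For $x\ne0$, H\"older's inequality gives
\[
\tfrac12v^\top\nabla^2H(x)v
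=(r-1)\frac{\sum_j|x_j|^{r-2}v_j^2}{|x|_r^{r-2}}
-(r-2)\frac{\big(\sum_j|x_j|^{r-2}x_jv_j\big)^2}{|x|_r^{2r-2}}\le rH(v).
\]
Hence $H(x+v)\le H(x)+\nabla H(x)^\top v+rH(v)$ for all $x,v$. Apply this to the
successive partial sums of square integrable martingale differences $Z_k$. The
linear terms have mean zero, so
\begin{equation}\label{eq:mart}
\E H\Big(\sum_kZ_k\Big)\le r\sum_k\E H(Z_k).
\end{equation}
Since $f$ is canonical, the vectors $Z_k=\sum_{i<k}f(X_i,X_k)$ are martingale
differences. Moreover, given $X_k$, the summands of $Z_k$ are independent and
centered. Using \eqref{eq:mart} twice,
\[
\E H(R_n)\le\frac{r^2}{n(n-1)^2}\binom n2\E H(f(X,X'))
\le\frac{2e(\log d)^2}{n-1}\,\E|f(X,X')|_\infty^2.
\]
Finally, $2e/(n-1)\le8/n$ for $n\ge4$.
\end{proof}

\subsection{Lindeberg replacement with a drift}\label{sec:logistic}

For $x\in\R^d$, let $S(x)=\sum_{j=1}^de^{x_j}$ and
\[
\lambda(x)=\frac1{1+S(x)},\qquad \pi_j(x)=e^{x_j}\lambda(x),\qquad
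w(x)=\lambda(x)(1-\lambda(x)).
\]
Then $\sum_j\pi_j=1-\lambda<1$ and $w=(S+2+S^{-1})^{-1}$. A shift by $v\in\R^d$
changes each of $S$ and $S^{-1}$ by a factor of at most $e^{|v|_\infty}$. This
and a differentiation in $t\in\R$ give
\begin{equation}\label{eq:w}
w(x+v)\ge e^{-|v|_\infty}w(x),\qquad \frac{d}{dt}\lambda(x-t)=w(x-t).
\end{equation}
Write $\chi(v)=|v|_\infty^2\vone(|v|_\infty>1)$.

\begin{lem}[One replacement]\label{lem:swap}
Let $\xi,\eta$ be random vectors in $\R^d$ with the same mean and the same
covariance matrix. Put
\[
\mu=\max_{j\le d}\E\big(|\xi_j|^3+|\eta_j|^3\big),\qquad
\kappa=\E\chi(\xi)+\E\chi(\eta).
\]
If $200\mu\le\tau\le1$, then for every $x\in\R^d$,
\[
\E\lambda(x+\xi)\le\E\lambda(x+\eta-\tau)+5\kappa.
\]
\end{lem}

\begin{proof}
Fix $x$ and write $\langle u\rangle=\sum_j\pi_j(x)u_j$. Inside these brackets,
functions of a vector act coordinatewise. The definition of $\lambda$ gives the
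identity
\[
\lambda(x+v)=\frac{\lambda(x)}{1+z},\qquad z=\langle e^v-1\rangle.
\]
Let $Q(v)=1-\langle v\rangle-\frac12\langle v^2\rangle+\langle v\rangle^2$. We
claim that
\begin{equation}\label{eq:taylor}
|\lambda(x+v)-\lambda(x)Q(v)|\le26\,\lambda(x)\langle|v|^3\rangle+4\chi(v).
\end{equation}
If $|v|_\infty>1$, the left side is at most $1+|Q(v)-1|\le4|v|_\infty^2$. If
$|v|_\infty\le1$, then $1+z\ge1/e$. Put $a=\langle|v|^3\rangle^{1/3}$. H\"older's
inequality gives $\langle|v|\rangle\le a$ and $\langle v^2\rangle\le a^2$, so
expanding the exponential yields
\[
|z|\le2a,\qquad |z-\langle v\rangle|\le a^2,\qquad
|z-\langle v\rangle-\tfrac12\langle v^2\rangle|\le a^3.
\]
In particular $|z^2-\langle v\rangle^2|\le3a^3$. Therefore
$(1+z)^{-1}=1-z+z^2-z^3/(1+z)$ differs from $Q(v)$ by at most
$(1+3+8e)a^3\le26a^3$. This proves \eqref{eq:taylor}.

As $Q$ is quadratic, $\E Q(\xi)=\E Q(\eta)$. Since
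$\lambda(x)\sum_j\pi_j(x)=w(x)$, it follows from \eqref{eq:taylor} that
\begin{equation}\label{eq:loss}
\E\lambda(x+\xi)-\E\lambda(x+\eta)\le26\mu\,w(x)+4\kappa.
\end{equation}
On the other hand, by \eqref{eq:w}, $\tau\le1$ and
$\Prob(|\eta|_\infty>1)\le\kappa$,
\begin{equation}\label{eq:gain}
\begin{split}
\E\lambda(x+\eta-\tau)-\E\lambda(x+\eta)&=\E\int_0^\tau w(x+\eta-t)\,dt\\
&\ge\tau e^{-2}w(x)\,\Prob(|\eta|_\infty\le1)\ \ge\ \tau e^{-2}w(x)-\kappa.
\end{split}
\end{equation}
Because $\tau e^{-2}\ge26\mu$, subtracting \eqref{eq:gain} from \eqref{eq:loss}
proves the lemma.
\end{proof}

The same function bounds the cost of a shift under the Gaussian law.

\begin{lem}[Nazarov's inequality]\label{lem:naz}
Let $Y\sim N(0,\Gamma)$ with $\Gamma_{jj}=1$ for all $j$. For $y\in\R^d$ and
$\varepsilon>0$,
\[
\Prob(Y\le y+\varepsilon)-\Prob(Y\le y)\le\varepsilon\,\E|Y|_\infty.
\]
\end{lem}

\begin{proof}
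Let $V=s(Y-y-t)$ with $s>0$ and $t\in\R$. We have
$\partial_k\pi_j=\pi_j(\vone(j=k)-\pi_k)$ and $\Gamma_{jk}\le1$. Gaussian
integration by parts, which is valid for singular $\Gamma$ as well, gives
\[
\E|Y|_\infty\ge\E\sum_jY_j\pi_j(V)
=s\,\E\Big[\sum_j\pi_j(V)-\sum_{j,k}\Gamma_{jk}\pi_j(V)\pi_k(V)\Big]
\ge s\,\E w(V)=\frac d{dt}\E\lambda(V).
\]
Integrate over $t\in[0,\varepsilon]$ and let $s\to\infty$. No $Y_j$ has an atom,
so $\lambda(V)\to\vone(Y\le y+t)$ almost surely for $t=0$ and $t=\varepsilon$.
Bounded convergence finishes the proof.
\end{proof}

\subsection{Proof of results in Section \ref{sec:ga}}\label{sec:proof}

Both parts of Theorem \ref{thm:main} follow from one inequality whose constant
does not depend on $q$. Suppose that $\sigma_j=\Gamma_{jj}^{1/2}\in(0,\infty)$
for all $j$, and let
\[
D=\max_{j\le d}\frac{\E|g_j(X)|^3}{\sigma_j^3}\ge1,\qquad
M_q=\Big\|\max_{j\le d}\frac{|h_j(X,X')-\theta_j|}{\sigma_j}\Big\|_q,\qquad
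\ell=\log(nd).
\]

\begin{prop}[A general Gaussian approximation bound]\label{prop:general}
For every $q\in[2,\infty)$,
\[
\rho^{re}(T_n,Y)\le K\delta,\qquad\text{where}\quad
\delta=\Big(\frac{D^2\ell^7}{n}\Big)^{1/6}
+\Big(\frac{M_q^2\ell^3}{n^{1-2/q}}\Big)^{1/3}.
\]
\end{prop}

\begin{proof}
Pass to the kernel with the $2d$ coordinates $\pm(h_j-\theta_j)/\sigma_j$. This
preserves $D$ and $M_q$, at most doubles $\ell$, and turns hyperrectangles into
lower orthants. Infinite endpoints are reached by monotone limits. So we may
assume that $\theta=0$, $\sigma_j=1$ and $\ell\ge\log24>3$, and it suffices to
bound $|\Prob(T_n\le y)-\Prob(Y\le y)|$ for $y\in\R^d$. We may also assume that
$\delta\le1$.

Set $\varepsilon=\delta/\sqrt\ell$ and $\beta=\ell/\varepsilon$. By the
definition of $\delta$,
\begin{equation}\label{eq:scales}
\frac{\beta^3D}{\sqrt n}\le\ell,\qquad
\frac{\beta^2M_q^2}{n^{1-2/q}}\le\delta,\qquad
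\frac{\ell^7}{n}\le\delta^6.
\end{equation}
Jensen's inequality gives $\||g(X)|_\infty\|_q\le M_q$, and hence
$\||f(X,X')|_\infty\|_2\le3M_q$. Also
\begin{equation}\label{eq:gauss}
\||Y|_\infty\|_6\le\||Y|_\infty\|_{2\ell}\le d^{1/(2\ell)}\|Y_1\|_{2\ell}
\le\sqrt{2e\ell}.
\end{equation}

\textbf{The linear term.} Let $\xi_i=\beta g(X_i)/\sqrt n$, and let
$\eta_1,\dots,\eta_n$ be iid copies of $\beta Y/\sqrt n$, independent of the
data. Note that $\E|Y_j|^3\le2D$ and that $\chi(v)\le|v|_\infty^m$ for every
$m\ge2$. By \eqref{eq:scales} and \eqref{eq:gauss}, the quantities of Lemma
\ref{lem:swap} for the pair $\xi_i,\eta_i$ satisfy
\[
n\mu\le\frac{3\beta^3D}{\sqrt n}\le3\ell,\qquad
n\kappa\le n\E|\xi_1|_\infty^q+n\E|\eta_1|_\infty^6
\le\delta^{q/2}+\frac{K\ell^{12}}{\delta^6n^2}\le K\delta.
\]
Take $\tau=600\ell/n$, so that $200\mu\le\tau\le600\ell^{-6}<1$. For
$i=1,\dots,n$ in turn, replace $\xi_i$ by $\eta_i-\tau$, applying Lemma
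\ref{lem:swap} conditionally on the other $n-1$ summands. This gives
\begin{equation}\label{eq:iterate}
\E\lambda(x+\beta L_n)\le\E\lambda(x+\beta Y-600\ell)+K\delta,\qquad x\in\R^d.
\end{equation}
If $u\le-\ell$ then $S(u)\le1/n$, and if some $u_j>\ell$ then $S(u)\ge n$. Thus
\[
\vone(u\le-\ell)-1/n\le\lambda(u)\le\vone(u\le\ell)+1/n,\qquad u\in\R^d.
\]
Taking $x=-\beta y-\ell$ in \eqref{eq:iterate} and using $1/n\le\delta$, we
obtain
\begin{equation}\label{eq:levy}
\Prob(L_n\le y)\le\Prob(Y\le y+602\varepsilon)+K\delta,\qquad y\in\R^d.
\end{equation}
The hypotheses of Lemma \ref{lem:swap} are symmetric in $\xi$ and $\eta$, so
\eqref{eq:levy} also holds with $L_n$ and $Y$ interchanged.

\textbf{The remainder.} By Markov's inequality, Lemma \ref{lem:rem} and
\eqref{eq:scales},
\[
\Prob(|R_n|_\infty>\varepsilon)\le\frac{72\ell^2M_q^2}{n\varepsilon^2}
=\frac{72\beta^2M_q^2}{n}\le72\delta.
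\]
Since $T_n=L_n+R_n$, the two versions of \eqref{eq:levy} now give
\[
\Prob(Y\le y-603\varepsilon)-K\delta\le\Prob(T_n\le y)
\le\Prob(Y\le y+603\varepsilon)+K\delta.
\]
By Lemma \ref{lem:naz} and \eqref{eq:gauss}, both Gaussian probabilities are
within $603\varepsilon\sqrt{2e\ell}\le K\delta$ of $\Prob(Y\le y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (M.1), (M.2) and Jensen's inequality,
\[
D\le8\,\ub^{-3/2}B_n,\qquad M_q\le2\,\ub^{-1/2}\,\||h(X,X')|_\infty\|_q.
\]
In particular, the first term of $\delta$ in Proposition \ref{prop:general} is at
most $C\varpi_{1,n}$.

\textbf{Case (E.1).} We may assume that $\varpi_{1,n}\le1$. Choose
$q=\ell=\log(nd)>2$. The inequality $t^q\le(q/e)^qe^t$ for $t\ge0$ gives
$\E|h_j(X,X')|^q\le2(qB_n/e)^q\le(qB_n)^q$. Summing over $j$,
\[
n^{1/q}\,\||h(X,X')|_\infty\|_q\le(nd)^{1/q}qB_n=e\ell B_n.
\]
So the second term of $\delta$ is at most
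$C(B_n^2\ell^5/n)^{1/3}\le C\varpi_{1,n}^2\le C\varpi_{1,n}$.

\textbf{Case (E.2).} Here $M_q\le2\,\ub^{-1/2}B_n$, so the second term of
$\delta$ is at most $C\varpi_{2,n}$.
\end{proof}

\end{document}
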